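\documentclass[a4paper,12pt,intlimits]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Crystal dislocations are determined by their collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\footnotesize{\sc Abstract.}
{\sf
We describe all the collisions in the dynamics of dislocations that arises from the Peierls-Nabarro model of order $2s\in(0,2)$. The number of dislocations, their orientations $\zeta_i=\pm1$ and the bounded Lipschitz stress $\sigma$ are arbitrary. The positions evolve by
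$$ \dot x_i=\sum_{j\ne i}\zeta_i\zeta_j\frac{x_i-x_j}{|x_i-x_j|^{1+2s}}-\zeta_i\sigma(t,x_i),$$
and opposite dislocations annihilate when they meet.

We show that the times and places of the annihilations form a global system of coordinates for this dynamics. For $2n$ alternate dislocations without stress, any $n$ points of the half-plane $\{t>0\}$ are the annihilation points of exactly one solution, and the correspondence is a homeomorphism. For general orientations and stress we obtain an open embedding into a space of real polynomials.

We also prove that every collision of $m$ dislocations follows one universal self-similar profile, and that every combinatorially possible sequence of collisions occurs, for a manifold of initial data whose dimension we compute. In particular, almost every initial datum leads to binary collisions only. For infinitely many dislocations, every stationary point process in the half-plane with finite density above each positive time is the annihilation process of a solution. This produces statistically self-similar coarsening states, with any prescribed amplitude.

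The key fact is that the energy of an alternate configuration is a concave function of the positions. We deduce it from the hypermetric inequalities.
}}
\bigskip

\tableofcontents

\section{Introduction}

This paper deals with straight dislocations that glide on a common slip plane of a crystal. Its purpose is to find all the ways in which they can collide, and the initial configurations that produce each of them.

In the Peierls-Nabarro model, for which we refer to~\cite{Nab}, the slip $v_\ep$ solves
\begin{equation}\label{PN}
(v_\ep)_t=\frac1\ep\left(\mathcal I_s v_\ep-\frac{1}{\ep^{2s}}W'(v_\ep)+\sigma(t,x)\right)\quad\text{in }(0,+\infty)\times\R.
\end{equation}
Here $s\in(0,1)$, $\mathcal I_s$ is a positive multiple of $-(-\Delta)^s$, $W$ is a periodic potential and $\sigma$ is an external stress. Suppose that the initial datum is a superposition of $N$ transition layers with orientations $\zeta_i\in\{-1,1\}$. As $\ep\to0^+$, the solution approaches a step function. After multiplying $t$ and $\sigma$ by suitable constants, its jump points satisfy
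\begin{equation}\label{ODE}
\dot x_i=\sum_{j\ne i}\zeta_i\zeta_j\frac{x_i-x_j}{|x_i-x_j|^{1+2s}}-\zeta_i\sigma(t,x_i),\qquad i=1,\dots,N.
\end{equation}
This was proved in~\cite{GM,DPV,DFV} for equal orientations. Patrizi and Valdinoci~\cite{PV15} proved it for arbitrary orientations, up to the first collision. They also analyzed the collisions of two and three dislocations, bounded the collision time in some further cases, and pointed out that a full description of the collisions in~\eqref{ODE} was missing.\medskip

Much has been learned since then about how to continue the motion. The behavior of~\eqref{PN} after a collision and for large times is studied in~\cite{PV16,PV17}. Van Meurs, Peletier and Po\v z\'ar~\cite{MPP}, for $s=1/2$, and van Meurs~\cite{M}, for general forces, proved that~\eqref{ODE} is globally well posed once it is supplemented with an annihilation rule. For $s=1/2$ and $\sigma\equiv0$, this continuation is the limit of~\eqref{PN} for all times~\cite{MP}. On the collisions themselves, the most precise result that we know is due to de Jong and van Meurs~\cite{JM}. It gives the H\"older regularity of the trajectories and, together with~\cite{M}, the order of magnitude of the distances between colliding particles.

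These works leave open the shape of a multiple collision, which collisions are possible, and how exceptional they are. We answer these questions by solving the dynamics backward in time, through all the annihilations.\medskip

We now fix the framework. We set
$$\al:=\frac1{1+2s},\qquad \Omega_N:=\{x\in\R^N:\ x_1<\dots<x_N\},\qquad \HH:=(0,+\infty)\times\R,$$
and we assume that, for some $M\ge 0$,
\begin{equation}\label{sigma}
\sigma:\R\times\R\to\R\ \text{ is bounded by $M$ and Lipschitz with constant $M$.}
\end{equation}
The orientations are called \emph{alternate} if $\zeta_i\zeta_{i+1}=-1$ for every $i$. The initial orientations are always regarded as fixed, while the initial datum $x^0$ varies in $\Omega_N$.

When exactly $m\ge2$ dislocations reach a point $y$ at a time $t$, their orientations are alternate (see Section~\ref{prelim}). The annihilation rule removes $\lfloor m/2\rfloor$ opposite pairs among them, and~\eqref{ODE} is restarted with the remaining dislocations. We call $(t,y)\in\HH$ an \emph{annihilation point} of multiplicity $\lfloor m/2\rfloor$. The configuration at time $t$ is the one after the removal.

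Let ${\rm Sym}^n(\HH)$ be the space of unordered $n$-tuples of points of $\HH$, with repetitions allowed. Our main result takes its simplest form in the following case.

\begin{thm}\label{T1}
Let $N=2n$, let the orientations be alternate and let $\sigma\equiv0$. Then all the dislocations annihilate in finite time, and the map that sends $x^0$ to the $n$ annihilation points of its solution is a homeomorphism of $\Omega_{2n}$ onto ${\rm Sym}^n(\HH)$.
\end{thm}

Thus there is no constraint at all on when and where the annihilations take place, and they determine the solution completely.\medskip

For general orientations, we define the \emph{level} of the $i$th dislocation as
$$\ell_i:=\max\{\zeta_1+\dots+\zeta_{i-1},\ \zeta_1+\dots+\zeta_i\}.$$
This is the upper value of the limit step function at the $i$th jump. Levels do not change in time, and only dislocations of the same level can collide. So each annihilation point has a level too. Given $T>0$, we record the history of the level $\ell$ in the polynomial
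\begin{equation}\label{poly}
P_\ell(z):=\prod_i\big(z-x_i(T)\big)\,\prod_{(t,y)}\big((z-y)^2+(T-t)^2\big).
\end{equation}
The first product is over the dislocations of level $\ell$ present at time $T$. The second is over the annihilation points of level $\ell$ with $t\le T$, counted with multiplicity. In this encoding, an annihilation is a pair of roots that leaves the real axis. The degree of $P_\ell$ is the initial number of dislocations of level $\ell$. Hence the non-leading coefficients of all the $P_\ell$ form a vector $\Phi_T(x^0)\in\R^N$.

\begin{thm}\label{T2}
For any orientations, any stress satisfying~\eqref{sigma} and any $T>0$, the map $\Phi_T$ is a homeomorphism of $\Omega_N$ onto an open subset of $\R^N$.

If the orientations are alternate, there is only one level, and the image of $\Phi_T$ consists of all the real monic polynomials of degree $N$ whose roots lie in the strip $\{|{\rm Im}\,z|<T\}$.
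\end{thm}

Next we describe a single collision. For $x\in\Omega_m$ we set
\begin{equation}\label{f}
f_i(x):=\sum_{j\ne i}(-1)^{i+j+1}\frac{x_i-x_j}{|x_i-x_j|^{1+2s}},
\end{equation}
so that, for alternate orientations and no stress, \eqref{ODE} reads $\dot x=-f(x)$.

\begin{thm}\label{T3}
For each $m\ge2$ there is exactly one $\xi^m\in\Omega_m$ with $f(\xi^m)=\al\,\xi^m$. It satisfies $\xi^m_{m+1-i}=-\xi^m_i$.

For any orientations and any stress satisfying~\eqref{sigma}, if $x_{k+1},\dots,x_{k+m}$ are the dislocations that collide at $(t^*,y)$, then
$$x_{k+i}(t)=y+(t^*-t)^\al\,\xi^m_i+O(t^*-t)\quad\text{as }t\nearrow t^*,\qquad i=1,\dots,m.$$
If $\sigma\equiv0$, all the $N$ dislocations collide at one point of $\HH$ if and only if they are alternate and $x^0_i=y+\lambda\xi^N_i$ for some $y\in\R$ and $\lambda>0$.
\end{thm}

For $N=3$ the last statement is the criterion of~\cite{PV15}: a triple collision occurs exactly when the two initial distances are equal. The uniqueness of $\xi^m$ is an analogue of Moulton's theorem on collinear central configurations~\cite{Mou}, for forces of both signs. The same profile gives an optimal bound on the first collision time $T_c$, which was estimated in~\cite[Theorem~1.6]{PV15}.

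\begin{thm}\label{T4}
Let $N\ge2$, let the orientations be alternate and let $\sigma\equiv0$. Then
$$T_c\le\left(\frac{x^0\cdot\xi^N}{|\xi^N|^2}\right)^{1+2s},$$
with equality if and only if $x^0$ is a translate of a positive multiple of $\xi^N$.
\end{thm}

We now consider sequences of collisions. Suppose that $T$ is not a collision time, and let $t_1<\dots<t_q$ be the collision times in $(0,T)$. Number from left to right the dislocations present just before $t_j$. Let $J_j$ be the set of the indices $k$ such that the $k$th and the $(k+1)$th of them meet at $t_j$. We call $J=(J_1,\dots,J_q)$ the \emph{history} of the solution, and we let $\Omega(J,T)$ be the set of the initial data with history $J$ and no collision at time $T$.

The orientations after the $j$th step are determined by those before it and by $J_j$. A finite list $J$ of nonempty sets is \emph{admissible} if, at every step, each $k\in J_j$ labels two neighbors with opposite orientations. Every history is admissible. The converse also holds:

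\begin{thm}\label{T5}
Fix any orientations, any stress satisfying~\eqref{sigma} and any $T>0$. For every admissible $J$, the set $\Omega(J,T)$ is a nonempty topological manifold of dimension
$$p(J):=N-\sum_{j=1}^q(\#J_j-1),$$
and $p(J)$ is also its Hausdorff dimension. For alternate orientations, $\Omega(J,T)$ is homeomorphic to $\R^{p(J)}$.

In particular, outside a set of initial data of Hausdorff dimension at most $N-1$, all the collisions are binary and occur at distinct times.
\end{thm}

By~\cite{PV15}, what these theorems say about the first collision applies to the limit of~\eqref{PN} for every $s$. By~\cite{MP}, the same is true of the whole evolution when $s=1/2$ and $\sigma\equiv0$.\medskip

Our next result concerns infinitely many alternate dislocations, with $\sigma\equiv0$. This is the model of Lee and Cardy~\cite{LC} and of Rutenberg and Bray~\cite{RB} for coarsening with long range interactions. The dynamic scaling hypothesis predicts that its late stage is statistically invariant under
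\begin{equation}\label{dil}
(t,y)\mapsto(\lambda t,\lambda^\al y),\qquad\lambda>0.
\end{equation}
This is supported by the simulations in~\cite{RB}, but we know of no earlier construction of a nontrivial solution with this invariance.

By a \emph{locally finite solution} we mean a family of locally finite alternate configurations $X(t)$, $t>0$, with the following property. Each point of $\HH$ is interior to a rectangle $[t_0,t_1]\times[y_0,y_1]$ such that no dislocation comes near $y_0$ or $y_1$ during $[t_0,t_1]$, and in which finitely many dislocations follow~\eqref{ODE} and the annihilation rule. The sum in~\eqref{ODE} runs over all the dislocations. On each side of $x_i$ it is a convergent alternating series.

\begin{thm}\label{T6}
Let $\Pi$ be a point process on $\HH$ whose law is invariant under translations in space, and suppose that
$$\rho(t):=2\,\EE\,\Pi\big((t,+\infty)\times[0,1)\big)<+\infty\quad\text{for every }t>0.$$
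Then there is a random locally finite solution, with translation invariant law, whose annihilation points have the law of $\Pi$. Its mean number of dislocations per unit length at time $t$ is $\rho(t)$.

If the law of $\Pi$ is also invariant under~\eqref{dil}, the solution can be chosen with the same invariance.
\end{thm}

The Poisson process with intensity $\frac{\kappa\al}{2}t^{-1-\al}\,dt\,dy$ gives a statistically self-similar solution with $\rho(t)=\kappa t^{-\al}$, for any $\kappa>0$. Many more are obtained by replacing each Poisson point $(t,y)$ with the points $(t\tau_j,y+t^\al\eta_j)$, for a fixed finite set of $(\tau_j,\eta_j)\in\HH$. So self-similar states exist, but the equations do not select their amplitude or their statistics. Without scale invariance, every right-continuous $\rho$ that decreases to zero occurs. We do not decide whether independent random initial positions lead to one particular self-similar state.\medskip

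All these results rest on a property of the energy. Let $G(r):=r^{1-2s}/(1-2s)$ if $s\ne1/2$, and $G(r):=\log r$ if $s=1/2$. Then $f=\nabla E$, where
$$E(x):=\sum_{1\le i<j\le m}(-1)^{i+j+1}G(x_j-x_i).$$
The terms with $j-i$ odd are concave and the others are convex. The former always prevail:

\begin{thm}\label{T7}
For every $m\ge2$ and $s\in(0,1)$, the function $E$ is concave on $\Omega_m$. More precisely, for $x\in\Omega_m$ and $h\in\R^m$,
\begin{equation}\label{conc}
\sum_{i<j}(-1)^{i+j+1}\frac{(h_j-h_i)^2}{(x_j-x_i)^{1+2s}}\ge0,
\end{equation}
with equality only if $h_1=\dots=h_m$.
\end{thm}

The proof uses the hypermetric inequalities of Deza and Kelly (see~\cite[Chapter~6]{DL}) and a formula of Crofton type. Alternate chains have been studied from the point of view of periodic ground states, see~\cite{BKN}, but we have not found~\eqref{conc} in the literature.

Two other ideas have precedents. Levels, and symmetric functions of the positions, are used in~\cite{MPP} to pass through collisions forward in time. Reversing time and inserting particles is the method by which Eichenberg~\cite{Eic} built special solutions of the nearest neighbor coarsening model of~\cite{HNV}.\medskip

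Section~\ref{prelim} contains the basic estimates and some heuristics, and Section~\ref{secconc} the proof of Theorem~\ref{T7}. In Section~\ref{secone} we solve the system backward from a collision and prove Theorems~\ref{T3} and~\ref{T4}. Theorems~\ref{T1}, \ref{T2} and~\ref{T5} are proved in Section~\ref{secall}, and Theorem~\ref{T6} in Section~\ref{secinf}.

\section{Preliminary observations}\label{prelim}

\subsection{Toolbox}
Versions of the lemmas below can be found in~\cite{PV15,PV17,MPP,M,JM}. We give short proofs, because we need constants that are uniform in the initial data. In this subsection $\sigma$ is only required to be continuous, bounded by $M$, and Lipschitz in $x$ with constant $M$. Constants depend on $N$, $s$ and $M$ only, unless we say otherwise.

The numbers $\theta_k:=x_{k+1}-x_k$ are called \emph{gaps}. We use two elementary facts about levels.
\begin{itemize}
\item Two neighbors have the same level if and only if their orientations are opposite.
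\item The dislocations of level $\ell$ have alternate orientations. The leftmost one is positive if $\ell\ge1$ and negative if $\ell\le0$.
\end{itemize}
Let $d(x)\in[0,+\infty]$ be the least distance between two dislocations of different levels. By the first fact, it is also the least gap between equally oriented neighbors.

\begin{lem}\label{holder}
If $x(t)\in\Omega_N$ solves~\eqref{ODE} on an interval, then $|x(t)-x(t')|\le C|t-t'|^\al$ whenever $|t-t'|\le1$.
\end{lem}

\begin{proof}
Let $S_l:=x_1+\dots+x_l$ and $S_0:=0$. The interactions among the first $l$ dislocations cancel in $\dot S_l$. Hence $|\dot S_l|\le N^2\theta_l^{-2s}+NM$ for $0<l<N$, and $|\dot S_N|\le NM$. Fix $k$, $t'$ and $r>0$, and set
$$\Psi(t):=\min_{0\le l\le N}\Big(S_l(t)-l\,x_k(t')-\frac{r\,l^2}{2}\Big).$$
If the minimum is attained at $l\in\{1,\dots,N-1\}$, the second difference in $l$, which is $\theta_l-r$, is nonnegative. Therefore $|\dot\Psi|\le N^2r^{-2s}+NM$ almost everywhere. Moreover $l\mapsto S_l(t')-l\,x_k(t')$ is minimal at $l=k$. It follows that
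$$S_k(t)-k\,x_k(t')\ge\Psi(t)\ge S_k(t')-k\,x_k(t')-\frac{rN^2}{2}-|t-t'|\,(N^2r^{-2s}+NM).$$
Taking $r:=|t-t'|^\al$ gives $S_k(t)-S_k(t')\ge-C|t-t'|^\al$. We conclude by exchanging $t$ and $t'$.
\end{proof}

\begin{lem}\label{levels}
Along a solution of~\eqref{ODE}, $d(x(t))\ge e^{-M(t-t')}d(x(t'))$ for $t\ge t'$.
\end{lem}

\begin{proof}
Suppose that $\zeta_k=\zeta_{k+1}$ and $\theta_k=d:=d(x(t))$. The function $\varphi(r):=r^{-2s}-(r+d)^{-2s}$ decreases to zero, and
$$\dot\theta_k\ge2d^{-2s}-\sum_{j<k}\zeta_k\zeta_j\varphi(x_k-x_j)-\sum_{j>k+1}\zeta_k\zeta_j\varphi(x_j-x_{k+1})-Md.$$
Let $n(r)$ be the sum of $\zeta_k\zeta_j$ over the $j<k$ with $x_k-x_j\le r$. A sequence of signs with sum $n+1$ contains at least $n$ pairs of adjacent plus signs. Hence $n(r)\le\lfloor r/d\rfloor$, and the first sum equals
$$\int_0^{+\infty}n(r)\,|\varphi'(r)|\,dr\le\sum_{j\ge1}\varphi(jd)=d^{-2s}.$$
The second sum obeys the same bound. So $\dot\theta_k\ge-Md$, which proves the lemma.
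\end{proof}

By Lemma~\ref{holder} the positions have limits at a collision time. By Lemma~\ref{levels}, colliding dislocations have the same level, and so they are alternate. Thus the annihilation rule defines a unique global solution. Removing opposite neighbors does not change the other levels and cannot decrease $d$, so Lemma~\ref{levels} holds across annihilations.

\begin{lem}\label{diam}
For $m\ge2$ and $x\in\Omega_m$ we have $f_m(x)-f_1(x)\ge2s\,(x_m-x_1)^{-2s}$.
\end{lem}

\begin{proof}
Let $D:=x_m-x_1$. Both $f_m$ and $-f_1$ are alternating sums of $m-1$ decreasing terms, starting with a plus sign. If $m$ is even, each is at least its last term $D^{-2s}$. If $m$ is odd, we group the terms in pairs and use the mean value theorem to get
$$-f_1\ge2sD^{-1-2s}\sum_{k\text{ even}}\theta_k,\qquad f_m\ge2sD^{-1-2s}\sum_{k\text{ odd}}\theta_k.\qedhere$$
\end{proof}

The next lemma says that a small gap forces an imminent collision.

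\begin{lem}\label{gap}
Let $\eta\in(0,1]$ and $d_0>0$. If $x$ solves~\eqref{ODE} without collisions on $[t,t+\eta)$ and $d(x(t))\ge d_0$, then $\min_k\theta_k(t)\ge c\,\eta^\al$, where $c>0$ also depends on $d_0$.
\end{lem}

\begin{proof}
Let $\delta:=\min_k\theta_k(t)$ and let $K\ge2$ be a large constant. We may assume that $K^N\delta<\min\{1,d_0\}$. There are only $N-1$ gaps, so for some $j\in\{0,\dots,N-1\}$ no gap lies in $(r,Kr]$, where $r:=K^j\delta$.

Take a maximal block of consecutive dislocations whose gaps are at most $r$ and which contains at least two dislocations. It is alternate, since $r<d_0$. Its diameter $D$ is at most $Nr$, and its distance from the other dislocations exceeds $Kr$. By Lemma~\ref{holder}, this distance remains at least $Kr/2$ for a time $c_1(Kr)^{1+2s}$, unless a collision occurs first. During this time, Lemma~\ref{diam} and $Kr\le1$ give
$$\dot D\le-2sD^{-2s}+C(Kr)^{-2s}.$$
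If $K$ is large, $D$ decreases and $\dot D\le-sD^{-2s}$. Then $D$ would vanish within a time $C_1r^{1+2s}$, with $C_1$ independent of $K$. We choose $K$ so that also $C_1<c_1K^{1+2s}$, and we obtain $\eta\le C_1r^{1+2s}\le C\delta^{1+2s}$.
\end{proof}

It is convenient to keep an annihilated pair frozen at its annihilation point. Each of the $N$ initial dislocations then has a trajectory for all times, with a uniform H\"older bound.

\begin{lem}\label{compact}
Consider a sequence of solutions with annihilation on $[t_0,t_1]$. Suppose that they have the same initial orientations, bounded initial positions and $d\ge d_0>0$ at time $t_0$. Suppose also that their stresses have the same constant $M$ and converge uniformly to $\sigma$.

Then, along a subsequence, the trajectories and the annihilation points converge. The limit trajectories form a solution with annihilation on $(t_0,t_1)$, with stress $\sigma$. Its annihilation points, with their levels and multiplicities, are the limits of the annihilation points that have time in $(t_0,t_1)$.
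\end{lem}

\begin{proof}
We pass to a subsequence along which the same pairs annihilate, the trajectories converge uniformly, and the removal time of the $i$th dislocation converges to some $\tau_i$. We set $\tau_i:=+\infty$ if it is not removed.

Fix $t\in(t_0,t_1)$, and take $\eta\in(0,1]$ such that $(t,t+3\eta]$ lies in $(t_0,t_1)$ and contains no $\tau_i$. Let $t'\in(t,t+\eta]$. Far enough along the sequence, the dislocations present at time $t'$ are those with $\tau_i>t$, and they do not collide in $[t',t'+\eta]$. By Lemmas~\ref{levels} and~\ref{gap}, their gaps at time $t'$ have a positive lower bound independent of $t'$.

So, in the limit, the dislocations with $\tau_i>t$ are distinct at time $t$ and solve~\eqref{ODE} on $[t,t+\eta]$. Those with $\tau_i=t$ form opposite pairs, and the two members of each pair coincide at time $t$. This is exactly the annihilation rule.
\end{proof}

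\subsection{Heuristics of the time reversal}
Suppose that the orientations are alternate and $\sigma\equiv0$, and keep only the nearest neighbor forces. Then the inner gaps satisfy
$$\dot\theta_k=\theta_{k+1}^{-2s}-2\theta_k^{-2s}+\theta_{k-1}^{-2s}.$$
This is a discrete backward parabolic equation, so the reversed evolution should be well posed even from coinciding positions. In reversed time an annihilation becomes the creation of a pair, which can be inserted anywhere without spoiling the alternate order. Each annihilation removes two coordinates and produces two numbers, a time and a place. This suggests Theorem~\ref{T1}.

In the true system the farther forces have both signs, and the maximum principle for the gaps is lost. Theorem~\ref{T7} replaces it: the reversed system is the gradient flow of a convex function, and such flows contract Euclidean distances.

\section{Alternate orientations: concavity and proof of Theorem~\ref{T7}}\label{secconc}

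Denote the left hand side of~\eqref{conc} by $Q_s(x,h)$. Since $D^2E(x)[h,h]=-2s\,Q_s(x,h)$, it suffices to prove~\eqref{conc} and its equality case. We start from the endpoint $s=0$.\medskip

\noindent\emph{Step 1. The hypermetric inequality.} Let $m$ be odd. For $z\in\R^m$, not necessarily ordered, set
$$H(z):=\sum_{i<j}(-1)^{i+j+1}|z_j-z_i|.$$
Let $b_i:=(-1)^{i+1}$, so that $\sum_ib_i=1$, and let $k(w)$ be the sum of the $b_i$ with $z_i\le w$. The distance $|z_j-z_i|$ is the measure of the set of the $w$ that separate $z_i$ from $z_j$. Hence
$$H(z)=-\int_\R k(w)\big(1-k(w)\big)\,dw\ge0,$$
because $k(w)$ is an integer. If $z\in\Omega_m$, then $k$ takes only the values $0$ and $1$, and $H(z)=0$.\medskip

\noindent\emph{Step 2. We have $Q_0\ge0$.} For $r>0$ and $|\eta|\le Rr$,
$$\int_{-R}^R|\eta-cr|\,dc=R^2r+\frac{\eta^2}{r}.$$
We apply this with $r=x_j-x_i$, $\eta=h_j-h_i$ and $R$ large. For $m$ odd, Step~1 gives
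$$Q_0(x,h)=\int_{-R}^RH(h-cx)\,dc-R^2H(x)=\int_{-R}^RH(h-cx)\,dc\ge0.$$
For $m$ even, we add a point $x_{m+1}$ with $h_{m+1}=0$ and let $x_{m+1}\to+\infty$.\medskip

\noindent\emph{Step 3. Conclusion.} For $i<j$,
$$(x_j-x_i)^{-2s}=2s(1+2s)\int_{-\infty}^{x_i}\int_{x_j}^{+\infty}\frac{dq\,dp}{(q-p)^{2+2s}}.$$
Let $Q_0^{p,q}$ be the sum $Q_0$ restricted to the points that lie in $(p,q)$. Then
$$Q_s(x,h)=2s(1+2s)\iint_{p<q}\frac{Q_0^{p,q}(x,h)}{(q-p)^{2+2s}}\,dp\,dq.$$
The points in $(p,q)$ have consecutive indices, so $Q_0^{p,q}\ge0$ by Step~2. If $(p,q)$ contains only $x_k$ and $x_{k+1}$, then $Q_0^{p,q}=(h_{k+1}-h_k)^2/\theta_k$. This happens for a set of $(p,q)$ of positive measure. Hence $Q_s>0$ unless $h$ is constant, and Theorem~\ref{T7} is proved.\medskip

Since $\Omega_m$ is convex, we deduce that
\begin{equation}\label{mono}
\big(f(x)-f(\tilde x)\big)\cdot(x-\tilde x)\le0\quad\text{for all }x,\tilde x\in\Omega_m.
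\end{equation}

\section{One collision: backward solutions and proof of Theorems~\ref{T3} and~\ref{T4}}\label{secone}

\subsection{The backward problem}
Fix the orientations, a time $t^*$ and a point $x^*\in\overline{\Omega_N}$ with $d(x^*)>0$. So dislocations of the same level may coincide in $x^*$. A \emph{backward solution from $(t^*,x^*)$} is a continuous function $x$ on an interval with right endpoint $t^*$, such that $x(t^*)=x^*$ and, for $t<t^*$, $x(t)$ lies in $\Omega_N$ and solves~\eqref{ODE}.

\begin{prop}\label{back}
Assume~\eqref{sigma}.
\begin{itemize}
\item[(i)] There is a unique maximal backward solution from $(t^*,x^*)$. Either it is defined for all $t\le t^*$, or $d(x(t))\to0$ at the left endpoint of its domain. For alternate orientations the first case holds.
\item[(ii)] If it is defined at $t_0<t^*$, the same is true for all nearby triples $(t_0,t^*,x^*)$ with $x^*\in\overline{\Omega_N}$, and $x(t_0)$ is a locally Lipschitz function of the triple.
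\end{itemize}
\end{prop}

\begin{proof}
We begin with a stability estimate. Let $x$ and $\tilde x$ be backward solutions on $[t_0,t^*]$, with stresses $\sigma$ and $\tilde\sigma$, along which $d\ge d_0>0$. The forces within one level are given by $-f$, evaluated at the positions of that level, and they satisfy~\eqref{mono}. The remaining terms of~\eqref{ODE} are Lipschitz on the convex set $\{x\in\Omega_N:\ d(x)\ge d_0\}$. Hence $w:=x-\tilde x$ satisfies
$$\frac12\frac{d}{dt}|w|^2\ge-C|w|^2-\sqrt N\,\|\sigma-\tilde\sigma\|_\infty|w|\quad\text{for }t<t^*.$$
Integrating backward from $t^*$, we obtain
\begin{equation}\label{stab}
\sup_{[t_0,t^*]}|x-\tilde x|\le C\big(|x(t^*)-\tilde x(t^*)|+\|\sigma-\tilde\sigma\|_\infty\big),
\end{equation}
where $C$ also depends on $d_0$ and $t^*-t_0$. In particular, backward solutions are unique.

Suppose that the maximal domain of a backward solution has a finite left endpoint. By Lemma~\ref{holder}, $x$ has a limit there. If $d$ is positive at this limit, Lemma~\ref{gap} shows that the limit lies in $\Omega_N$. Then the solution can be continued, a contradiction. This proves the alternative in~(i).

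Local existence is classical if $x^*\in\Omega_N$. In general, we approximate $x^*$ by points of $\Omega_N$. By Lemma~\ref{holder} and the alternative just proved, the corresponding solutions exist on a common interval $[t^*-\eta,t^*]$, are equicontinuous, and have $d$ bounded away from zero. By Lemma~\ref{gap}, their gaps at time $t$ are at least $c\,(t^*-t)^\al$. A subsequence therefore converges to a backward solution from $(t^*,x^*)$.

For~(ii), note that changing $t^*$ by $\delta$ amounts to a shift of time and to replacing $\sigma$ with $\sigma(\cdot+\delta,\cdot)$. This changes the stress by at most $M|\delta|$. Fix $t_0'<t_0$ in the domain of $x$, and $d_0>0$ such that $d(x)\ge2d_0$ on $[t_0',t^*]$. By~\eqref{stab}, a shifted solution with nearby data stays so close to $x$ that $d$ cannot fall to $d_0$. By~(i), it exists down to $t_0'$. Near $t_0$ it lies in a fixed compact subset of $\Omega_N$, where the velocities are bounded. Applying~\eqref{stab} to two such solutions gives the Lipschitz bound.
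\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Take $m$ alternate dislocations and $\sigma\equiv0$, and let $z$ be the backward solution from $(0,0)$. For every $\lambda>0$, the function $\lambda^{-\al}z(\lambda t)$ is another one. By uniqueness, $z(t)=(-t)^\al\xi$ with $\xi:=z(-1)\in\Omega_m$. The equation $\dot z=-f(z)$ is then equivalent to $f(\xi)=\al\xi$.

Conversely, every solution of this equation in $\Omega_m$ gives a backward solution from $(0,0)$. So $\xi=\xi^m$ is unique. Its symmetry follows by reflection.

Now let $\hat x:=(x_{k+1},\dots,x_{k+m})$ collide at $(t^*,y)$. These dislocations are alternate, and the others stay at a positive distance from them near $t^*$. Hence $\dot{\hat x}=-f(\hat x)+b(t)$ with $b$ bounded. Let
$$w(t):=\hat x(t)-(y,\dots,y)-(t^*-t)^\al\xi^m.$$
By~\eqref{mono} and the translation invariance of $f$, we have $\frac12\frac d{dt}|w|^2\ge-\|b\|_\infty|w|$. Since $w(t^*)=0$, this gives
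$$|w(t)|\le\|b\|_\infty(t^*-t).$$
If $m=N$ and $\sigma\equiv0$, then $b\equiv0$ on the whole of $[0,t^*)$, and so $w\equiv0$. Together with the explicit self-similar solutions, this proves the last statement.

\subsection{Proof of Theorem~\ref{T4}}
Write $\xi:=\xi^N$ and $\lambda=\lambda(x):=x\cdot\xi/|\xi|^2$. Since $\xi$ is increasing and has zero sum, $\lambda$ is a linear combination of the gaps with positive coefficients. We claim that
\begin{equation}\label{claim}
f(x)\cdot\xi\ge\al|\xi|^2\lambda^{-2s}\quad\text{for every }x\in\Omega_N.
\end{equation}

The vector $f(\lambda\xi)$ is parallel to $\xi$, hence orthogonal to $x-\lambda\xi$. By concavity, $E(x)\le E(\lambda\xi)$. The function $\mu\mapsto E(\mu\xi)$ has derivative $\al|\xi|^2\mu^{-2s}$. As $\mu\to0^+$, it tends to $-\infty$ if $s\ge1/2$, and to $0$ if $s<1/2$. In the latter case $E(x)>0$, by Theorem~\ref{T7} with $h=x$. So there is always $\mu\in(0,\lambda]$ with $E(\mu\xi)=E(x)$.

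By homogeneity, $f(x)\cdot x$ equals $(1-2s)E(x)$ if $s\ne1/2$, and is constant if $s=1/2$. Hence $f(x)\cdot x=f(\mu\xi)\cdot\mu\xi=\al|\xi|^2\mu^{1-2s}$. Using concavity again,
$$0=E(\mu\xi)-E(x)\le f(x)\cdot(\mu\xi-x)=\mu\,f(x)\cdot\xi-\al|\xi|^2\mu^{1-2s}.$$
Since $\mu\le\lambda$, this proves~\eqref{claim}.

Along the solution, \eqref{claim} gives $\frac d{dt}\lambda^{1+2s}\le-1$, and the bound on $T_c$ follows. If equality holds, then $\lambda$ vanishes at $T_c$, so all the gaps do, and Theorem~\ref{T3} identifies $x^0$. The converse is read off the self-similar solution.

\section{Sequences of collisions: proof of Theorems~\ref{T1}, \ref{T2} and~\ref{T5}}\label{secall}

\subsection{Proof of Theorem~\ref{T2}}
The two products in~\eqref{poly} can be recovered from $P_\ell$. A pair of non-real roots $y\pm i(T-t)$ is an annihilation point with $t<T$. A real root $y$ of multiplicity $m$ stands for $\lfloor m/2\rfloor$ copies of the annihilation point $(T,y)$, together with a surviving dislocation at $y$ if $m$ is odd. Thus $\Phi_T(x^0)$ carries the same information as the configuration at time $T$ and the annihilation points up to time $T$, all with their levels.\medskip

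\noindent\emph{Injectivity.} Consider two solutions with the same value of $\Phi_T$. Suppose that their positions and levels agree at some time $t\in(0,T]$, as they do at $t=T$.

For each level, the left limit of the positions at time $t$ consists of the positions at time $t$ and of two copies of each annihilation point with time $t$. So the two left limits agree. Different levels occupy different points, by Lemma~\ref{levels}, and within a level the orientation is determined by the rank. Hence the two solutions have the same ordered list of orientations just before $t$.

By Proposition~\ref{back}, they coincide back to the previous collision time, which is the same for both, or to time $0$. After finitely many steps we find that the initial data are equal.\medskip

\noindent\emph{Continuity.} Let a sequence of initial data converge to $x^0\in\Omega_N$, and apply Lemma~\ref{compact} on $[0,T+1]$ to any subsequence. By Lemma~\ref{holder}, the collision times stay away from $0$. So the limit is the solution with initial datum $x^0$.

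In terms of the frozen trajectories, a pair $(i,j)$ removed at a time $\tau\le T+1$ contributes to $P_\ell$ the factor
$$\big(z-x_i(T)\big)\big(z-x_j(T)\big)+\big(\max\{T-\tau,0\}\big)^2.$$
Every other dislocation of level $\ell$ contributes $z-x_i(T)$. All these factors converge, so $\Phi_T$ is continuous. By the invariance of domain theorem, $\Phi_T$ is a homeomorphism onto an open set.\medskip

\noindent\emph{The image for alternate orientations.} The roots of~\eqref{poly} lie in the strip $\{|{\rm Im}\,z|<T\}$, since annihilation times are positive. Conversely, take a real monic polynomial of degree $N$ with roots in this strip. Decode it as above into a configuration at time $T$ and a finite family of points of $(0,T]\times\R$.

We construct a solution backward from $T$. Whenever we reach the time of some of these points, we add two dislocations at each of them, according to multiplicity. We then order all the positions, give them alternate orientations starting with $\zeta_1$, and continue with the backward solution of Proposition~\ref{back}. This solution exists for all earlier times, and its positions are distinct at those times. We end with $N$ distinct positions at time $0$.

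Inserting pairs does not change the parity of the rank of the other dislocations, so their orientations are preserved. Read forward in time, our construction is therefore a solution with annihilation, with exactly the prescribed data. This completes the proof.

\subsection{Proof of Theorem~\ref{T1}}
The dislocations remain alternate and even in number. By Lemma~\ref{diam}, the diameter $D$ of the configuration satisfies $\dot D\le-2sD^{-2s}$ between collisions. It does not increase at an annihilation. So all the dislocations disappear in finite time.

They all disappear before time $T$ if and only if $\Phi_T(x^0)$ has no real root. Such polynomials form an open set. Through their roots, those in the image of $\Phi_T$ correspond homeomorphically to ${\rm Sym}^n((0,T)\times\R)$. By Theorem~\ref{T2}, the map in the statement is a homeomorphism from an open subset of $\Omega_{2n}$ onto ${\rm Sym}^n((0,T)\times\R)$. As $T\to+\infty$, these open sets exhaust the two spaces.

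\subsection{Proof of Theorem~\ref{T5}}
The list $J$ determines the groups of dislocations that collide at each step, and the number $N'$ of survivors. We call a group even or odd according to its size, and we let $e$ be the total number of even groups. A group of size $m$ accounts for $m-1$ elements of some $J_j$. It loses $m$ dislocations if it is even, and $m-1$ if it is odd. Hence $N-N'=\sum_j\#J_j+e$, that is,
$$p(J)=N'+q+e.$$
We use as parameters the $N'$ positions at time $T$, the $q$ collision times, and the $e$ places at which the even groups collide.

Given parameters with $x(T)\in\Omega_{N'}$ and $0<t_1<\dots<t_q<T$, we attempt the following construction. We solve backward from $T$ to $t_q$. There we replace the survivor of each odd group of size $m$ by $m$ coinciding dislocations, and we insert the even groups at their given places. We require these places to be distinct from each other and from the survivors, and in the order prescribed by $J_q$. Since $J$ is admissible, coinciding dislocations have the same level. So we can solve backward again, towards $t_{q-1}$, and so on until time $0$.

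Let $U\subseteq\R^{p(J)}$ be the set of the parameters for which all the order conditions hold and all the backward solutions exist as long as needed. By Proposition~\ref{back}, $U$ is open, and the construction is a locally Lipschitz bijection of $U$ onto $\Omega(J,T)$. Its inverse is continuous, because $\Phi_T$ is continuous and the multiplicities of the annihilation points are fixed by $J$. Thus $\Omega(J,T)$ is homeomorphic to $U$, and its Hausdorff dimension is at most $p(J)$. If $U\ne\emptyset$, equality holds, since the Hausdorff dimension is at least the topological one~\cite[Chapter~VII]{HW}.

We show that $U\ne\emptyset$. Choose the positions at time $T$ very far apart. By Lemma~\ref{holder} and Proposition~\ref{back}, their backward solution $x$ then exists on $[0,T]$. Choose the places of the even groups of step $q$ in the required order with respect to $x(0)$. For small $t_q$ they are in the same order with respect to $x(t_q)$, and after the insertion $d$ has a positive lower bound independent of $t_q$. By the same two results, if $t_q$ is small enough the new backward solution exists on $[0,t_q]$. We repeat the argument for $t_{q-1},\dots,t_1$.

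For alternate orientations the backward solutions always exist, and only the order conditions define $U$. The final positions and the times range over open convex sets. Then, for $j=q,\dots,1$, the places of the even groups range over increasing tuples in prescribed intervals. These intervals are components of the complement of the configuration at time $t_j$, so their finite endpoints depend continuously on the parameters already chosen. Mapping each interval onto $\R$, continuously in its endpoints, we see that $U$ is homeomorphic to a product of open convex sets, hence to $\R^{p(J)}$.

Finally, every solution has finitely many collisions. If it has a multiple collision or two simultaneous ones, its initial datum lies in some $\Omega(J,T)$ with $T$ an integer and $p(J)\le N-1$. There are only countably many such sets, and the proof is complete.

\section{Infinitely many dislocations: proof of Theorem~\ref{T6}}\label{secinf}

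We restrict $\Pi$ to large random windows, apply Theorem~\ref{T1} and pass to the limit. The randomness of the windows is an averaging in the manner of Krylov and Bogolyubov. The main point is to prevent dislocations from arriving from infinity, and for this we use the following bound, which does not depend on $N$.

\begin{lem}\label{block}
Consider a finite alternate solution with $\sigma\equiv0$. If $(y-r,y+r)$ contains no dislocation at time $t$, then $(y-r/2,y+r/2)$ contains none during $[t,t+r^{1+2s}/2]$.
\end{lem}

\begin{proof}
The velocity of $x_k$ is the difference of two nonnegative alternating sums, so that $-\theta_{k-1}^{-2s}\le\dot x_k\le\theta_k^{-2s}$, with $\theta_0=\theta_N=+\infty$. Consider the maximal empty interval around $y$. As long as it contains $(y-r/2,y+r/2)$, its endpoints move towards $y$ with speed at most $r^{-2s}$. Annihilations can only enlarge it.
\end{proof}

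\noindent\emph{Step 1. Finite approximations.} Let $\log\Lambda$ be uniform on $[-n,n]$ and let $U$ be uniform on $[-e^{2n},e^{2n}]$, with $\Lambda$, $U$ and $\Pi$ independent. Set
$$W_n:=[\Lambda e^{-2n},+\infty)\times\big[\Lambda^\al(U-e^{2n}),\ \Lambda^\al(U+e^{2n})\big].$$
Each compact subset of $\HH$ lies in $W_n$ with probability tending to $1$. A fixed translation in space, or a fixed dilation~\eqref{dil}, changes the law of $W_n$ by $o(1)$ in total variation.

The restriction $\Pi^n$ of $\Pi$ to $W_n$ is almost surely finite. Let $X^n$ be the alternate solution with $\zeta_1=1$ whose annihilation points are $\Pi^n$. It is given by Theorem~\ref{T1}, and by uniqueness this construction commutes with translations and dilations.

Let $Y^n(t)$ be the counting measure of the positions at time $t$. We claim that, for every bounded interval $I$,
\begin{equation}\label{int}
\EE\,Y^n(t)(I)\le\rho(t)\,|I|.
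\end{equation}
Indeed, condition on $\Lambda$. Then $X^n$ has the law of the solution corresponding to $U=0$, translated by an independent uniform point of an interval of length $L:=2\Lambda^\al e^{2n}$. The mean number of its dislocations at time $t$ is at most $L\rho(t)$, and each of them falls in $I$ with probability at most $|I|/L$.

We encode $X^n$ in the measure
$$\nu^n:=dt\otimes\sum_i\delta_{(x_i^n(t),\zeta_i)}\quad\text{on }\HH\times\{-1,1\},$$
where the sum is over the dislocations present at time $t$. A solution is determined by this measure, since it is right-continuous in time.

By~\eqref{int}, the family made of $\Pi^n$, $\nu^n$ and the $Y^n(t)$ with $t>0$ rational is tight for the vague topologies. By Skorokhod's theorem we may assume that a subsequence converges almost surely to some $(\Pi,\nu,(Y(t))_t)$, where $\Pi$ has the given law. (See~\cite{Kal} for the facts on random measures used here.) The law of the limit is translation invariant. If the law of $\Pi$ is invariant under~\eqref{dil}, so is that of $(\Pi,\nu)$.

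Each $Y(t)$ is stationary and has finite intensity. By the ergodic theorem, almost surely, for every rational $t>0$ the ratios $Y(t)([0,R])/R$ and $Y(t)([-R,0])/R$ have a common finite limit $\mathcal D(t)$ as $R\to+\infty$. In the next two steps we fix an outcome with all these properties.\medskip

\noindent\emph{Step 2. Local bounds.} Fix a rational $t>0$, take $r>0$ with $2r\mathcal D(t)<1$, and let $\tau:=r^{1+2s}/2$. There are points $y_k$, $k\in\mathbb Z$, increasing from $-\infty$ to $+\infty$, such that $Y(t)([y_k-r,y_k+r])=0$. For each $k$, the same holds for $Y^n(t)$ when $n$ is large.

By Lemma~\ref{block}, for large $n$ no dislocation of $X^n$ comes within $r/2$ of $y_{-k}$ or $y_k$ during $[t,t+\tau]$. So the number of dislocations between these two points does not increase in that time, and it is at most $Y(t)([y_{-k},y_k])$. Letting $n\to+\infty$ and then $k\to+\infty$, we get
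$$\mathcal D(t')\le\mathcal D(t)\quad\text{for every rational }t'\in[t,t+\tau].$$
Hence we can repeat the argument from $t'$ with the same $r$ and $\tau$.

In this way we cover $(0,+\infty)$ by the interiors of countably many time intervals $[t,t+\tau]$. Each comes with rectangles $[t,t+\tau]\times[y_{-k},y_k]$, $k\ge1$. For large $n$, such a rectangle contains a bounded number of dislocations, and no dislocation comes within $r/2$ of its two sides.\medskip

\noindent\emph{Step 3. Passage to the limit.} In one of these rectangles, the dislocations of $X^n$ form a finite alternate system with stress
$$\sigma_n(t,x):=-\sum_{x_j^n(t)\notin[y_{-k},y_k]}\zeta_j\,\frac{x-x^n_j(t)}{|x-x_j^n(t)|^{1+2s}},\qquad x\in[y_{-k},y_k].$$
We extend $\sigma_n$ continuously in $x$, as a constant on each side of this interval. It is continuous in $t$, since an annihilating pair contributes zero when it is removed. On each side the sum is alternating, with decreasing terms. Hence
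$$|\sigma_n|\le2(r/2)^{-2s}\quad\text{and}\quad|\partial_x\sigma_n|\le4s\,(r/2)^{-1-2s}.$$
For the same reason, the dislocations at distance more than $R$ from $[y_{-k},y_k]$ contribute at most $2R^{-2s}$ to $\sigma_n$.

By Lemma~\ref{holder} and a diagonal argument, we find a subsequence along which, in each rectangle, the initial orientations are eventually fixed and the trajectories converge uniformly. By the tail bound, in each rectangle $\sigma_n$ converges uniformly to the stress generated by the outer limit dislocations. Lemma~\ref{compact} now shows that the limit is a locally finite solution $X$, with annihilation points $\Pi$.

The subsequence depends on the outcome, but $X$ does not depend on the subsequence, because it is encoded by $\nu$. So $X$ is a random solution with the required invariances.\medskip

\noindent\emph{Step 4. The density.} Fix $t>0$. By~\eqref{int} and Fatou's lemma, the mean density $\bar\rho(t)$ of $X(t)$ is at most $\rho(t)$.

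Let $t'>t$. We split $[t,t']$, at rational times, into finitely many pieces, each interior to one of the time intervals of Step~2. On each piece, the number of dislocations between $y_{-k}$ and $y_k$ drops by twice the number of points of $\Pi$ in the corresponding rectangle. We divide by $y_k-y_{-k}$, let $k\to+\infty$ and sum over the pieces. By the ergodic theorem, taking expectations gives
$$\bar\rho(t)-\bar\rho(t')=\rho(t)-\rho(t').$$
Since $0\le\bar\rho(t')\le\rho(t')\to0$ as $t'\to+\infty$, we conclude that $\bar\rho(t)=\rho(t)$. The proof of Theorem~\ref{T6} is complete.

\end{document}
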